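\documentclass[reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainexample}{Example}
\newtheorem*{exone}{Example 1}
\newtheorem*{extwo}{Example 2}
\newtheorem*{exthree}{Example 3}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\td}{tree-decom\-posi\-tion}
\newcommand{\strictup}{\mathring{\uparrow}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[A planar graph with no lean tree-decomposition]{A short construction of a planar graph with no lean tree-decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

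\begin{document}

\begin{abstract}
By a theorem of K\v{r}\'{\i}\v{z} and Thomas, graphs of bounded tree-width have lean \td s. Albrechtsen, Jacobs, Knappe and Pitz showed that infinite graphs in general do not, even if they are planar, locally finite and connected. We give a short, self-contained proof of their result: it suffices to join countably many half-grids in the pattern of a fan.

For a variant of our graph, leanness always fails within a single bag.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Lean \td s}

Lean \td s are those whose bags and adhesion sets are large only where the connectivity of the graph justifies it. Given a \td\ $(T,(V_t)_{t\in T})$ of a graph~$G$, write $V_e$ for the \emph{adhesion set} of an edge $e$ of~$T$, the intersection of the bags at its two ends. The decomposition is \emph{lean} if the following holds for all $\ell\in\N$ and all nodes $s,t$ of~$T$, including $s=t$:
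\begin{enumerate}[label=(L)]
\item\label{lean} If $|V_e|\geq \ell$ for all edges $e$ of the path $sTt$, then any two sets $Z_s\subseteq V_s$ and $Z_t\subseteq V_t$ of size $\ell$ are joined by $\ell$ disjoint paths in~$G$.
\end{enumerate}

\begin{theorem}[Thomas \cite{Thomas}, K\v{r}\'{\i}\v{z} and Thomas \cite{KT}]
Let $k\in\N$. A possibly infinite graph that has a \td\ of width at most $k$ also has a lean one of width at most~$k$.
\end{theorem}

Albrechtsen, Jacobs, Knappe and Pitz \cite[Theorem~3]{AJKPlinked} proved that lean \td s exist, more generally, for all graphs with no half-grid minor. This leaves the following question:
\begin{enumerate}[label=(\roman*)]
\item\label{q:lean} If bags of any cardinality are allowed, can every graph be given a lean \td?
\end{enumerate}
The main result of a second paper by the same authors \cite[Example~1]{AJKP} is a counterexample that is planar, locally finite and connected. Our purpose is to give a simpler proof of this result.

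\begin{mainexample}\label{ex:lean}
Some connected planar graph of maximum degree $4$ has no lean \td, whether its bags are required to be finite or not.
\end{mainexample}

The graph in \cite{AJKP} consists of a one-ended base graph with grid strips of exponentially growing finite widths attached to it. The proof there first excludes decompositions into finite parts. To do so, it follows the ends of the graph along rays of the decomposition tree and determines the sizes of the adhesion sets on these rays, with the help of a lemma from \cite{AJKPlinked}. A second argument, based on the Star-Comb Lemma, then deals with infinite parts.

Our graph is built from identical pieces, each of them a full half-grid. This has two advantages. First, a finite separator cannot split a half-grid into two infinite pieces, so we can find the relevant minimum separators just by counting edges between the pieces. Secondly, the Helly property of subtrees provides a suitable bag for each piece, in any \td\ whatsoever. Hence we need not analyse rays of the decomposition tree, nor distinguish between finite and infinite bags.

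The individual ideas have precedents. The pattern in which we join the half-grids is, up to the choice of weights, the weighted fan by which Jo\'o \cite[\S3]{Joo} showed that infinite graphs need not have Gomory--Hu trees. The final contradiction, that infinitely many edges lie on one finite path of the decomposition tree, was used by Carmesin \cite{Carmesin} for a graph whose ends cannot all be distinguished efficiently by a \td; for locally finite examples of this kind see \cite[Example~7.4]{CHM} and \cite[Example~4.9]{EKT}. From \cite[\S3]{AJKP} we keep the overall plan of playing leanness off against such an obstruction, and the device of confining a minimum separator to a family of disjoint double rays so that it misses two further rays. The crosses in Lemma~\ref{lem:bags} form the standard bramble of a grid; see \cite{ST} and \cite[\S12.4]{Diestel}.

\subsection{Linked \td s and single bags}

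Two weakenings of leanness are also refuted in \cite{AJKP}, and our method applies to both. A \td\ is \emph{strongly linked} if for any distinct nodes $s,t$ the least size of an adhesion set along $sTt$ is a lower bound for the maximum number of disjoint $V_s$--$V_t$ paths. If $T$ is rooted and $e$ is an edge of~$T$, let $G\strictup e$ be the subgraph of $G$ induced by the vertices that lie in some bag above $e$ but not in~$V_e$. The decomposition is \emph{componental and tight} if each $G\strictup e$ is connected and has neighbourhood~$V_e$. For a connected, locally finite graph one may ask:
\begin{enumerate}[label=(\roman*),start=2]
\item\label{q:linked} Is there always a strongly linked rooted \td\ into finite parts that is componental and tight?
\item\label{q:bag} Is there always a \td\ that satisfies \ref{lean} at least for $s=t$?
\end{enumerate}

The answer to \ref{q:linked} is no \cite[Example~2]{AJKP}; see \cite[Theorem~A.1]{PR} for an analogue for tree-cut decompositions. Our graph yields a short proof of this as well.

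\begin{mainexample}\label{ex:linked}
For some connected planar graph of maximum degree $4$, no componental and tight rooted \td\ into finite parts is strongly linked.
\end{mainexample}

As for \ref{q:bag}, there is a countable graph whose \td s into finite parts all violate \ref{lean} for some $s=t$ \cite[Example~3]{AJKP}. That graph contains an infinite clique. A variation of our construction gives the following stronger statement, which to our knowledge is new.

\begin{mainexample}\label{ex:bag}
For some connected planar graph of maximum degree $4$, every \td, with finite bags or not, violates {\upshape\ref{lean}} for some $s=t$.
\end{mainexample}

\subsection{How this paper is organised}

Section~\ref{sec:prelim} fixes our notation, and Section~\ref{sec:lean} contains the entire proof of Example~\ref{ex:lean}. Sections~\ref{sec:linked} and~\ref{sec:bag}, which are not needed for that proof, treat Examples~\ref{ex:linked} and~\ref{ex:bag}.

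\section{Preliminaries}\label{sec:prelim}

We use the terminology of \cite{Diestel}, and $0\in\N$. A \emph{\td} $(T,\cV)$ of a graph $G$ consists of a tree $T$ and a family $\cV=(V_t)_{t\in T}$ of vertex sets, its \emph{bags}, such that $G=\bigcup_{t\in T}G[V_t]$ and, for every vertex $v$, the nodes whose bags contain $v$ induce a subtree $T_v$ of~$T$.

Let $C$ be a connected subgraph of~$G$. Since adjacent vertices share a bag, $T_C:=\bigcup_{v\in C}T_v$ is again a subtree. Its nodes are those whose bags meet~$C$, and its edges are those whose adhesion sets meet~$C$. In particular, if $C$ is a component of $G-V_e$, then $T_C$ lies in one of the two components of $T-e$. We call this the \emph{side} of $e$ on which $C$ lies.

We shall use the Helly property of subtrees in the following well-known form.

\begin{lemma}\label{lem:helly}
If finitely many connected subgraphs $K_1,\dots,K_m$ of $G$ meet pairwise, then every \td\ of $G$ has a bag that meets them all.
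\end{lemma}

\begin{proof}
Root $T$, and let $r_i$ be the node of $T_{K_i}$ closest to the root. We may assume that $r_1$ is farthest from the root among the~$r_i$. Given $i$, pick a node $u\in T_{K_1}\cap T_{K_i}$. Both $r_1$ and $r_i$ lie on the path from the root to~$u$, so $r_1\in r_iTu\subseteq T_{K_i}$.
\end{proof}

The \emph{half-grid} is the graph on $\Z\times\N$ in which vertices at distance $1$ are adjacent. Its \emph{column}~$i$ is the ray on $\{i\}\times\N$, and its \emph{row}~$j$ is the double ray on $\Z\times\{j\}$. Let $H\subseteq G$ be a half-grid and let $X\subseteq V(G)$ be finite. As $X$ meets only finitely many rows, one component of $G-X$ contains a tail of every column of~$H$. We denote this component by $C(X,H)$.

An edge $e$ of $T$ \emph{distinguishes} two half-grids $H,H'\subseteq G$ if $V_e$ is finite and the components $C(V_e,H)$ and $C(V_e,H')$ lie on different sides of~$e$.

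\section{Example 1 -- negative answer to question (i)}\label{sec:lean}

Our aim in this section is the following statement from the introduction.

\begin{exone}
Some connected planar graph of maximum degree $4$ has no lean \td, whether its bags are required to be finite or not.
\end{exone}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.92]
  \foreach \n in {1,...,4}{
    \foreach \i in {-5,...,5}{\draw[gray] (3*\n+0.22*\i,0) -- ++(0,1.25);}
    \foreach \j in {0,...,5}{\draw[gray] (3*\n-1.22,0.22*\j) -- ++(2.44,0);}
    \node at (3*\n,1.55) {$H_{\n}$};
    \draw[thick] (3*\n,0) -- (3*\n,-1.8);
  }
  \foreach \n/\m in {1/2,2/3,3/4}{
    \foreach \i in {1,...,\m}{
      \pgfmathsetmacro{\rad}{1.5-0.22*\i}
      \draw[thick] (3*\n+0.22*\i,0) arc (180:360:\rad);
    }
  }
  \foreach \i in {0,...,4}{\draw[gray] (3*\i,-1.8) -- ++(0,-0.8);}
  \foreach \j in {0,1,2}{\draw[gray] (-0.4,-1.8-0.3*\j) -- ++(13.6,0);}
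  \node at (13.7,-2.1) {$H_0$};
  \node at (13.7,0.6) {$\cdots$};
  \draw[blue,very thick] (2.78,0) -- (2.78,1.25);
  \fill[blue] (2.78,0) circle (2pt) node[below] {$x$};
  \draw[blue,very thick] (0,-1.8) -- (0,-2.6);
  \fill[blue] (0,-1.8) circle (2pt) node[above] {$y$};
  \draw[red,dashed,thick,rounded corners] (1.5,1.3) -- (1.5,-1.55) -- (7.5,-1.55) -- (7.5,1.3);
\end{tikzpicture}
\caption{The graph $G$ of Construction~\ref{con:G}, with its connectors in black and the columns of $x$ and $y$ in blue. The dashed line crosses the five edges that leave $H_1\cup H_2$.}
\label{fig:G}
\end{figure}

\begin{construction}\label{con:G}
Take disjoint half-grids $H_0,H_1,H_2,\dots$, and write $v^n_i$ for the vertex $(i,0)$ of~$H_n$. Obtain $G$ from their union by adding, for every $n\geq 1$,
\begin{itemize}
\item one edge between $H_n$ and $H_0$, namely $v^n_0v^0_n$, and
\item $n+1$ edges between $H_n$ and $H_{n+1}$, namely $v^n_iv^{n+1}_{-i}$ for $i=1,\dots,n+1$.
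\end{itemize}
We call the added edges \emph{connectors}. They are pairwise disjoint, and none of them is incident with $x:=v^1_{-1}$ or with $y:=v^0_0$.
\end{construction}

Clearly $G$ is connected and has maximum degree~$4$. Figure~\ref{fig:G} shows that it is planar: draw $H_0$ in the lower half-plane with $v^0_i$ at $(i,0)$, and squeeze each other $H_n$ into the strip $(n-\frac12,n+\frac12)\times[1,\infty)$ with $v^n_0$ at $(n,1)$. The connectors to $H_0$ are then vertical segments, and those between $H_n$ and $H_{n+1}$ are nested arcs between two consecutive such segments. Note also that, for every $n\geq1$,
\begin{equation}\label{eq:cut}
\text{exactly $n+(n+1)=2n+1$ edges of $G$ leave $H_1\cup\dots\cup H_n$.}
\end{equation}

We need two lemmas, neither of which involves leanness. The first shows that a \td\ cannot distinguish every $H_n$ from $H_0$ as cheaply as \eqref{eq:cut} would allow.

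\begin{lemma}\label{lem:count}
For every \td\ $(T,\cV)$ of the graph $G$ from Construction~\ref{con:G} there is an $n\geq1$ such that no edge $e$ of $T$ with $|V_e|\leq 2n+1$ distinguishes $H_n$ and~$H_0$.
\end{lemma}

\begin{proof}
Suppose that there is such an edge $e_n$ for every $n\geq 1$. Fix $n$, and put $X:=V_{e_n}$ and $C_m:=C(X,H_m)$ for $m\in\N$. Then $C_n\neq C_0$.

Each connector forms a double ray with the two columns at its ends. These double rays are pairwise disjoint and avoid the columns of $x$ and~$y$. If a connector joins $H_l$ to $H_m$ and $C_l\neq C_m$, then $X$ meets its double ray. By considering the connectors to~$H_0$, we see that the set $I:=\{m : C_m=C_n\}$ is finite. Let $\{a,\dots,b\}$ be the maximal interval in $I$ that contains~$n$; note that $a\geq 1$. Then $X$ meets the double rays of
\begin{itemize}
\item the $b-a+1$ connectors from $H_a,\dots,H_b$ to $H_0$,
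\item the $b+1$ connectors between $H_b$ and $H_{b+1}$, and
\item if $a>1$, the $a$ connectors between $H_{a-1}$ and $H_a$.
\end{itemize}
These are $2b+1$ double rays if $a=1$, and $2b+2$ if $a>1$. Since $|X|\leq 2n+1\leq 2b+1$, it follows that $a=1$ and $b=n$, and that $X$ consists of exactly one vertex from each of these $2n+1$ double rays. In particular, $X$ avoids the columns of $x$ and~$y$, so $x\in C_1=C_n$ and $y\in C_0$.

Now choose nodes $p,q$ with $x\in V_p$ and $y\in V_q$. We have shown, for every~$n$, that $p$ and $q$ lie on different sides of $e_n$ and that $|V_{e_n}|=2n+1$. So the finite path $pTq$ contains the infinitely many distinct edges $e_1,e_2,\dots$, a contradiction.
\end{proof}

The second lemma finds the two bags to which we shall apply~\ref{lean}.

\begin{lemma}\label{lem:bags}
Let $(T,\cV)$ be a \td\ of any graph, let $H,H'$ be half-grids in this graph, and let $k\in\N$. Then there are nodes $s,t$ with $|V_s\cap V(H)|>k$ and $|V_t\cap V(H')|>k$ such that every edge $e$ of $sTt$ with $|V_e|\leq k$ distinguishes $H$ and~$H'$.
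\end{lemma}

\begin{proof}
Call the union of column $i$ and row $j$ of $H$ a \emph{cross} if $i,j\in\{0,\dots,k\}$. The finitely many crosses are connected and meet pairwise, so by Lemma~\ref{lem:helly} some bag $V_s$ meets them all. On the other hand, any set $X$ of at most $k$ vertices misses one of these $k+1$ columns and one of these $k+1$ rows. Hence $X$ misses some cross, which then lies in $C(X,H)$. Thus $|V_s\cap V(H)|>k$, and $V_s$ meets $C(X,H)$ for every such~$X$.

Choose $t$ in the same way for~$H'$. If $e$ is an edge of $sTt$ with $|V_e|\leq k$, then $C(V_e,H)$ lies on the side of $e$ containing~$s$, and $C(V_e,H')$ lies on the side containing~$t$.
\end{proof}

\begin{proof}[Proof of Example~\ref{ex:lean}]
Let $(T,\cV)$ be any \td\ of the graph $G$ from Construction~\ref{con:G}. Choose $n$ by Lemma~\ref{lem:count}, and then $s,t$ by Lemma~\ref{lem:bags} applied to $H_n$, $H_0$ and $k:=2n+1$. By the two lemmas, every edge $e$ of $sTt$ satisfies $|V_e|\geq k+1$, and there are sets $Z_s\subseteq V_s\cap V(H_n)$ and $Z_t\subseteq V_t\cap V(H_0)$ of size $k+1$. But by \eqref{eq:cut} there are at most $k$ disjoint $Z_s$--$Z_t$ paths in~$G$. So $(T,\cV)$ is not lean.
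\end{proof}

\section{Example 2 -- negative answer to question (ii)}\label{sec:linked}

The same graph also serves for our second example. Only Lemma~\ref{lem:bags} has to be replaced.

\begin{extwo}
For some connected planar graph of maximum degree $4$, no componental and tight rooted \td\ into finite parts is strongly linked.
\end{extwo}

\begin{proof}
Let $(T,\cV)$ be a componental and tight rooted \td\ into finite parts of the graph $G$ from Construction~\ref{con:G}, and choose $n$ by Lemma~\ref{lem:count}. Put $A:=V(H_1\cup\dots\cup H_n)$ and $B:=V(G)\setminus A$. By \eqref{eq:cut} there is a finite subtree $T'\subseteq T$ containing the root such that the finite set $Y:=\bigcup_{t\in T'}V_t$ contains the ends of all $A$--$B$ edges.

Let $m\in\{n,0\}$. The subtree $T_{C(Y,H_m)}$ avoids~$T'$, so it lies above some edge $f_m$ that leaves~$T'$. Then $G\strictup f_m$ contains $C(Y,H_m)$ and avoids~$Y$. As $G\strictup f_n$ is connected, meets $A$ and contains no end of an $A$--$B$ edge, both it and its neighbourhood $V_{f_n}$ lie in~$A$. So the upper end $s$ of $f_n$ satisfies $V_s\subseteq A$. Likewise the upper end $t$ of $f_0$ satisfies $V_t\subseteq B$, and $f_0\neq f_n$. By \eqref{eq:cut} there are at most $2n+1$ disjoint $V_s$--$V_t$ paths.

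Every edge $e$ of $sTt$ has an end in~$T'$, so $V_e\subseteq Y$ and hence $C(V_e,H_m)\supseteq C(Y,H_m)$. Therefore $C(V_e,H_n)$ lies on the side of $e$ containing~$s$, and $C(V_e,H_0)$ on the side containing~$t$. By the choice of $n$ we have $|V_e|>2n+1$ for all these edges, so $(T,\cV)$ is not strongly linked.
\end{proof}

\section{Example 3 -- negative answer to question (iii)}\label{sec:bag}

Finally, we adapt our construction so that a single bag already violates leanness.

\begin{exthree}
For some connected planar graph of maximum degree $4$, every \td, with finite bags or not, violates {\upshape\ref{lean}} for some $s=t$.
\end{exthree}

With \ref{lean} available only for $s=t$, our bound on the size of an adhesion set will be worse by a factor of up to~$2$. We compensate for this by doubling the columns at each connector.

\begin{construction}\label{con:Gstar}
Proceed as in Construction~\ref{con:G}, but join $H_n$ and $H_{n+1}$ by the $3^n$ edges $v^n_iv^{n+1}_{-i}$ with $i=1,\dots,3^n$. Obtain $G^*$ by replacing each connector $v^l_iv^m_j$ with a new vertex adjacent to $v^l_{2i}$, $v^l_{2i+1}$, $v^m_{2j}$ and $v^m_{2j+1}$. The new vertices are now called the \emph{connectors}. The \emph{gadget} of a connector consists of itself and the four columns at its neighbours. The gadgets are pairwise disjoint and avoid the columns of $x:=v^1_{-1}$ and $y:=v^0_0$.
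\end{construction}

The graph $G^*$ is connected and has maximum degree~$4$. To draw it in the plane, start from a drawing as in Figure~\ref{fig:G}, put columns $2i$ and $2i+1$ side by side where column $i$ used to be, and draw each new vertex with its four edges in a thin band around the edge it replaces.

\begin{proof}[Proof of Example~\ref{ex:bag}]
Suppose that a \td\ $(T,\cV)$ of $G^*$ satisfies \ref{lean} whenever $s=t$. Choose nodes $p,q$ with $x\in V_p$ and $y\in V_q$. We show that for every $n\geq1$ some edge of $pTq$ has a finite adhesion set of size at least~$n$, which is impossible.

Let $S$ be the set of the $k:=n+3^n$ connectors that join $H_1\cup\dots\cup H_n$ to the other half-grids. Let $\{A,B\}$ be the separation of $G^*$ with $A\cap B=S$ that has $H_1,\dots,H_n$ in $A$ and the other half-grids in~$B$. There are at most $k$ disjoint $A$--$B$ paths, so by our assumption no bag has both more than $k$ vertices in $A$ and more than $k$ vertices in~$B$.

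Choose $s,t$ by Lemma~\ref{lem:bags} applied to $H_n$, $H_0$ and~$2k$. Then $|V_s\cap A|>k$, and hence $|V_s\cap B|\leq k<|V_t\cap B|$. So $sTt$ has an edge $e=s't'$ with $|V_{s'}\cap B|\leq k<|V_{t'}\cap B|$, and it follows that $|V_{t'}\cap A|\leq k$. Give the vertices in $S$ weight $2$ and all others weight~$1$. Then $X:=V_e$ has total weight
\[
|X\cap A|+|X\cap B|\leq 2k.
\]
In particular $|X|\leq 2k$, so $e$ distinguishes $H_n$ and~$H_0$.

Put $C_m:=C(X,H_m)$. If a connector $c$ joins $H_l$ to $H_m$ and $C_l\neq C_m$, then $X$ contains $c$ or meets two columns of its gadget. So this gadget contributes at least $1$ to the weight of~$X$, and at least $2$ if $c\in S$. As before, the connectors to $H_0$ show that $I:=\{m : C_m=C_n\}$ is finite, and we let $\{a,\dots,b\}$ be the maximal interval in $I$ that contains~$n$. Note that $3^m>2m$ for all $m\geq1$.

If $b>n$, then the gadgets between $H_b$ and $H_{b+1}$ contribute at least $3^{n+1}>2k$. So $b=n$. The gadgets between $H_n$ and $H_{n+1}$ and those from $H_a,\dots,H_n$ to $H_0$ therefore contribute at least
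\[
2\,(3^n+n-a+1)=2k-2(a-1).
\]
If $a>1$, then the gadgets between $H_{a-1}$ and $H_a$ contribute at least $3^{a-1}>2(a-1)$ in addition, which is too much. So $a=1$. Hence $X$ meets all $k$ gadgets of the connectors in~$S$, and these account for its entire weight. Thus $|X|\geq k\geq n$, and $X$ avoids the columns of $x$ and~$y$. This gives $x\in C_1=C_n$ and $y\in C_0$, so $e$ lies on $pTq$, as claimed.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJKP}
S.~Albrechtsen, R.~W. Jacobs, P.~Knappe and M.~Pitz, \emph{Counterexamples regarding linked and lean tree-decompositions of infinite graphs}, arXiv:2405.06755 (2024).

\bibitem{AJKPlinked}
S.~Albrechtsen, R.~W. Jacobs, P.~Knappe and M.~Pitz, \emph{Linked tree-decompositions into finite parts}, arXiv:2405.06753 (2024).

\bibitem{Carmesin}
J.~Carmesin, \emph{All graphs have tree-decompositions displaying their topological ends}, arXiv:1409.6640 (2014).

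\bibitem{CHM}
J.~Carmesin, M.~Hamann and B.~Miraftab, \emph{Canonical trees of tree-decompositions}, arXiv:2002.12030 (2020). The example cited appears only in the arXiv version.

\bibitem{Diestel}
R.~Diestel, \emph{Graph Theory}, 5th ed., Graduate Texts in Mathematics 173, Springer, 2017.

\bibitem{EKT}
C.~Elbracht, J.~L. Kneip and M.~Teegen, \emph{Trees of tangles in infinite separation systems}, arXiv:2005.12122 (2020).

\bibitem{Joo}
A.~Jo\'o, \emph{Gomory-Hu trees of infinite graphs with finite total weight}, arXiv:1704.06921 (2017).

\bibitem{KT}
I.~K\v{r}\'{\i}\v{z} and R.~Thomas, \emph{The Menger-like property of the tree-width of infinite graphs}, J. Combin. Theory Ser. B \textbf{52} (1991), 86--91.

\bibitem{PR}
M.~Pitz and L.~Real, \emph{Tree-cut decompositions for displaying undominated edge-ends}, arXiv:2606.20452 (2026).

\bibitem{ST}
P.~D. Seymour and R.~Thomas, \emph{Graph searching and a min-max theorem for tree-width}, J. Combin. Theory Ser. B \textbf{58} (1993), 22--33.

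\bibitem{Thomas}
R.~Thomas, \emph{A Menger-like property of tree-width: the finite case}, J. Combin. Theory Ser. B \textbf{48} (1990), 67--76.

\end{thebibliography}

\end{document}
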